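\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\adw}{\mathsf{adw}}
\newcommand{\subw}{\mathsf{subw}}
\newcommand{\fhw}{\mathsf{fhw}}
\newcommand{\ghw}{\mathsf{ghw}}
\newcommand{\miw}{\mathsf{miw}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

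\title{Polynomial Time for Cores of Bounded Adaptive Width\\ with Logarithmic Multi-Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the existence of a homomorphism from $\A$ to $\B$ can be decided in time $N^{O(\log(2+w/\log N))}$ whenever the core of $\A$ has adaptive width at most $k$ and any $c$ of its hyperedges share at most $w$ vertices. Here $N$ is the input size and $k,c$ are fixed. The core is not given, and the rest of $\A$ is unrestricted. The bound is polynomial for $w=O(\log N)$. Together with known hardness results, this extends Grohe's classification from bounded arity to all recursively enumerable classes whose cores have logarithmic multi-intersections, including those of logarithmic arity. Unless $\mathrm{FPT}=\mathrm{W}[1]$, such a class is solvable in polynomial time exactly when its cores have bounded adaptive width. The tractable classes can have unbounded fractional hypertree width. The proof describes separators of the unknown core by short sequences of corrections to an online predictor, and shows that consistency on boundedly many separators at a time suffices. We do not obtain polynomial time for cores with arbitrary intersections.
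\end{abstract}

\section{Introduction}

A hypergraph has \emph{adaptive width} at most $k$ if, for every fractional independent set $\mu$, it has a tree decomposition in which all bags have $\mu$-weight at most $k$~\cite{Marx11}. The decomposition may depend on $\mu$. Adaptive width is bounded above by submodular, fractional and generalised hypertree width:
\[
\adw\le\subw\le\fhw\le\ghw .
\]
The main application of these measures is the homomorphism problem, which asks whether a relational structure $\A$ maps homomorphically to a structure $\B$. This is also the problem of evaluating a Boolean conjunctive query, and of solving a constraint satisfaction instance. We write $\Hom(\mathcal A)$ for its restriction to structures $\A$ from a class $\mathcal A$, and $p\text{-}\Hom(\mathcal A)$ for the version parameterised by the size of $\A$.

The relevant width is that of the \emph{core} of $\A$, the smallest substructure to which $\A$ maps. For bounded arity, cores of bounded treewidth give polynomial time~\cite{DKV}, and Grohe~\cite{Grohe} proved that all other recursively enumerable classes are W[1]-hard. For unbounded arity, fixed-parameter tractability (FPT) is characterised by bounded submodular width of the cores~\cite{Marx13,CGLP,Lanzinger}. The corresponding question for polynomial time was left open in~\cite{CGLP}. The standard sufficient conditions are bounded $\ghw$ of the cores~\cite{CD} and bounded $\fhw$ of the structures themselves~\cite{GM}.

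Recent work has clarified the situation for sparse hypergraphs. Lanzinger, Razgon and Unterberger~\cite{LRU} gave exact FPT algorithms for $\ghw$ and $\fhw$ parameterised by width, rank and degree, and extended their method to a discretised adaptive width. Lanzinger~\cite{Lanzinger} proved that adaptive width bounds $\fhw$ when the incidence graph has bounded degeneracy, and generalised Grohe's theorem to that setting. Under these restrictions all four widths are bounded together. This fails already at logarithmic rank, where Marx~\cite{Marx11} constructed hypergraphs of bounded adaptive width and unbounded $\fhw$. For cores of this kind, the results above give only quasipolynomial time.

Our result applies in this larger range. We use the \emph{$c$-multi-intersection width} $\miw_c(H)$ of Fischl, Gottlob and Pichler~\cite{FGP}, which is the largest number of vertices shared by $c$ distinct edges. Thus $\miw_1$ is the rank. For fixed positive integers $k$ and $c$, consider the following problem.

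\begin{center}
\begin{tabular}{ll}
\multicolumn{2}{l}{\textsc{$(k,c)$-core-hom}}\\[2pt]
\emph{Input} & Structures $\A,\B$ of total size $N$, and an integer $0\le w\le N$.\\
\emph{Promise} & The core of $\A$ has $\adw\le k$ and $\miw_c\le w$.\\
\emph{Output} & Is there a homomorphism from $\A$ to $\B$?
\end{tabular}
\end{center}

\begin{theorem}\label{thm:intro}
\textsc{$(k,c)$-core-hom} can be solved in time $N^{O(\log(2+w/\log N))}$. In particular, it can be solved in polynomial time when $w=O(\log N)$.
\end{theorem}

An algorithm for finding decompositions would not by itself prove this theorem, because the hypergraph to be decomposed is unknown. We instead follow~\cite{DKV,CD} and enforce consistency among partial homomorphisms on $\A$. The algorithms in those papers try every set covered by boundedly many vertices or edges. In our setting, a separator can need logarithmically many edges to cover it, and trying all such sets takes quasipolynomial time.

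The key step is to describe suitable separators with $O(\log N)$ bits when $w=O(\log N)$. We maintain a probability distribution on intersections of edges and use it to predict the separator. Only the errors have to be recorded. Each correction increases the average log-probability of the sets that fractionally cover the separator, and this increase pays for the bits used. The retraction onto the core enters through one property: inside the core, every edge of $\A$ is contained in an edge of the core. This limits how much the remaining edges can mislead the predictor.

We say that the cores of a class $\mathcal A$ have \emph{logarithmic multi-intersections} if, for some fixed $c$, the core of each $\A\in\mathcal A$ has $\miw_c=O(\log\|\A\|)$. This is the LogBMIP condition of~\cite{FGP}, required only of the cores. Theorem~\ref{thm:intro} completes the classification of these classes.

\begin{theorem}\label{thm:dichotomy}
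Let $\mathcal A$ be a recursively enumerable class whose cores have logarithmic multi-intersections. If $\mathrm{FPT}\ne\mathrm W[1]$, then the following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item $\Hom(\mathcal A)$ is solvable in polynomial time.
\item $p\text{-}\Hom(\mathcal A)$ is fixed-parameter tractable.
\item The cores of $\mathcal A$ have bounded submodular width.
\item The cores of $\mathcal A$ have bounded adaptive width.
\end{enumerate}
\end{theorem}

This covers logarithmic arity, logarithmic pairwise intersections, and bounded incidence degeneracy, since degeneracy $d$ implies $\miw_{d+1}\le d$. It therefore extends the classifications of Grohe~\cite{Grohe} and of Lanzinger~\cite{Lanzinger} for bounded arity and sparse incidence graphs, respectively. It is incomparable with the result of~\cite{Lanzinger} on hypergraph classes of bounded independence number.

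Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} states three lemmas and derives the theorems from them. The main combinatorial lemma is proved in Section~\ref{sec:template}, and the lemma that turns consistency into a homomorphism in Section~\ref{sec:extension}. Section~\ref{sec:conclusion} lists open questions. The short proof of the third lemma is in the appendix.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base two. For a nonnegative function $x$ on a finite set, $|x|$ is the sum of its values.

\smallskip\noindent\textbf{Hypergraphs.\quad}
Hypergraphs are finite and have no empty edges or isolated vertices. Two vertices are adjacent if they share an edge. Paths, connected sets, components and the open neighbourhood $N(X)$ refer to this adjacency. Two vertex sets \emph{touch} if some edge meets both. A \emph{weighting} $x$ assigns a real $x_e\ge0$ to each edge, and we write $x(v)=\sum_{e\ni v}x_e$. We put $\miw_c(H)=0$ if $H$ has fewer than $c$ edges.

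\smallskip\noindent\textbf{Decompositions.\quad}
A \emph{tree decomposition} assigns a vertex set, called a bag, to each node of a tree. Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a subtree. A \emph{fractional independent set} is a nonnegative function on the vertices whose sum over each edge is at most $1$. For submodular width we refer to~\cite{Marx13}. We use it only through $\adw\le\subw$ and Proposition~\ref{prop:hard}.

\smallskip\noindent\textbf{Structures and Cores.\quad}
Relations have positive arity and are given as lists of tuples. Fix an instance $(\A,\B)$ and an upper bound $N\ge2$ on its size. We may assume that $\A$ has a tuple and that each of its elements occurs in one. Its hypergraph $H=(V,E)$ has the sets of entries of the tuples as edges. Put $m=|E|$.

For $e\in E$, let $R_e$ be the set of maps from $e$ to the universe of $\B$ that preserve all tuples with entry set $e$. These sets are computable in polynomial time, and $\sum_e|R_e|\le N^2$. A map \emph{satisfies} $e$ if its restriction to $e$ is in $R_e$. A \emph{partial homomorphism} is a partial map on $V$ that satisfies every edge contained in its domain.

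The core of $\A$ is unique up to isomorphism, and there is a \emph{retraction} onto it, that is, a homomorphism fixing it pointwise. We fix one copy of the core and write $H_0=(U,E_0)$ for its hypergraph, so $E_0\subseteq E$. The retraction gives two facts.
\begin{enumerate}[label=(R\arabic*),nosep]
\item For every $e\in E$ there is $\hat e\in E_0$ with $e\cap U\subseteq\hat e$.
\item If some map on $U$ satisfies all edges of $E_0$, then $\A\to\B$.
\end{enumerate}
The hypergraph $H_0$ appears only in the analysis.

\section{Technical Overview}\label{sec:overview}

\subsection{The Main Theorem}

Throughout, put $\lambda=2+w/\log N$. Then $\log\lambda\ge1$ and $w/\lambda\le\log N$.

\begin{theorem}[Extended version of Theorem~\ref{thm:intro}]\label{thm:main}
There are a computable function $g$ and a deterministic algorithm that, given $\A,\B,k,c,w$, runs in time $N^{g(k,c)\log\lambda}$ and has the following properties. If $\A\to\B$, it accepts. If it accepts, and the core of $\A$ has $\adw\le k$ and $\miw_c\le w$, then $\A\to\B$.
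\end{theorem}

\subsection{Cuts, Templates and Tables}

Our separators are level sets of distance functions, as in the rounding of fractional separators by Marx~\cite{Marx13}.

\begin{definition}[Layouts and cuts]
A \emph{layout} is a weighting $x$ of $E_0$ together with a map $p\colon E_0\to[0,1]$ such that $|p(e)-p(f)|\le x(v)$ whenever $v\in e\cap f$. Its \emph{weight} is $|x|$. Its \emph{cuts} are the following sets, for $\theta\in[0,1)$:
\[
\cut(\theta)=\{v\in U: x(v)\ge1\}\ \cup\bigcup_{p(e)\le\theta<p(f)}(e\cap f).
\]
\end{definition}

The first lemma says that a consistency algorithm needs to reach only one cut of each layout. It does not matter which one.

\begin{lemma}[Extension]\label{lem:extension}
Suppose that $\adw(H_0)\le k$. Put $K_0=53k$, $K=9K_0^2+K_0$ and $s=9K_0^2+2$. Let $\cS$ be a nonempty family of sets of partial maps, closed under subsets, such that $\bigcup P$ is a partial homomorphism for each $P\in\cS$. Suppose that for every $P\in\cS$ with $|P|<s$ and every layout of weight at most $K$, there is a map $a$ such that $P\cup\{a\}\in\cS$ and $\dom(a)$ contains a cut of the layout. Then $\A\to\B$.
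\end{lemma}

We need a short list of vertex sets containing the cuts, and a short list of assignments for each set. The second task requires an order in which to reveal the values. We therefore arrange each set as a tree of words.

\begin{definition}[Templates and tariffs]
A \emph{word} is a sequence of distinct vertices of $V$. A \emph{template} $T$ is a set of nonempty words that is closed under taking nonempty prefixes. We write $V(T)$ for the set of vertices occurring in $T$.

A \emph{tariff} is a nonnegative function $\gamma$ on nonempty words such that, for every word $v_1\cdots v_j$ and every $e\in E$,
\[
\sum_{i:\,v_i\in e}\gamma(v_1\cdots v_i)\le1 .
\]
We put $\gamma(T)=\sum_{u\in T}\gamma(u)$.
\end{definition}

A tariff is a version of a fractional independent set in which the weight of a vertex may depend on the vertices preceding it. The next lemma is our main combinatorial result.

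\begin{lemma}[Templates]\label{lem:template}
For positive integers $c,K$ there is a computable integer $\Lambda=\Lambda(c,K)$ with the following property. From $H$ and $w$ one can compute a family $\cT$ of templates in time $N^{O_{c,K}(\log\lambda)}$. If $\miw_c(H_0)\le w$, then for every layout of weight at most $K$ and every tariff $\gamma$, there is $T\in\cT$ such that $V(T)$ contains a cut of the layout and $\gamma(T)<\Lambda$.
\end{lemma}

The third lemma supplies the assignments. It resembles the evaluation of disjunctive rules in~\cite{PANDA}, in that a solution is only required to appear in some of the tables.

\begin{lemma}[Tables]\label{lem:table}
Given a family $\cT$ of templates and a positive integer $\Lambda$, one can compute, for each $T\in\cT$, a set $\Tab(T)$ of at most $2N^{2\Lambda}$ maps with domain $V(T)$. The time is polynomial in $N^\Lambda$ and the size of $\cT$. For every homomorphism $h\colon\A\to\B$ there is a tariff $\gamma_h$ such that $h|_{V(T)}\in\Tab(T)$ whenever $\gamma_h(T)<\Lambda$.
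\end{lemma}

\subsection{From Templates to Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K,s$ from Lemma~\ref{lem:extension}, compute $\cT$ and $\Lambda$ by Lemma~\ref{lem:template}, and compute the tables by Lemma~\ref{lem:table}. A \emph{position} is a set of at most $s$ table entries whose union is a partial homomorphism. Initially, $\cS$ is the family of all positions.

Call $T\in\cT$ \emph{blocked} at $P$ if there is no $a\in\Tab(T)$ with $P\cup\{a\}\in\cS$. Apply the following rule for as long as possible.
\begin{quote}
If $P\in\cS$ has $|P|<s$, and no tariff satisfies $\gamma(T)\ge\Lambda$ for all templates $T$ blocked at $P$, then delete $P$ and its supersets from $\cS$.
\end{quote}
Accept if $\cS$ remains nonempty.

Only the values of $\gamma$ on $\bigcup\cT$ matter to the rule. This set is closed under nonempty prefixes, so values on it that satisfy the tariff inequalities extend by zero to a tariff. The rule can therefore be tested by a linear program of size $N^{O(\log\lambda)}$. There are $N^{O(\log\lambda)}$ positions, which gives the time bound.

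Suppose that $h$ is a homomorphism. We show by induction on the deletions that all positions consisting of restrictions of $h$ survive. If $P$ is such a position and $|P|<s$, then no template with $\gamma_h(T)<\Lambda$ is blocked at $P$, because $h|_{V(T)}$ can be added. So $\gamma_h$ prevents the rule from applying to $P$. These positions are closed under subsets, so none is deleted as a superset either. The algorithm accepts.

Conversely, suppose that the algorithm accepts and the promise holds. Take a surviving position $P$ with $|P|<s$ and a layout of weight at most $K$. Since the rule does not apply, some tariff $\gamma$ gives value at least $\Lambda$ to all templates blocked at $P$. Lemma~\ref{lem:template} yields a template that contains a cut and has value less than $\Lambda$. This template is not blocked. Thus $\cS$ satisfies the hypotheses of Lemma~\ref{lem:extension}, and $\A\to\B$.
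\end{proof}

\subsection{Classification and Further Consequences}

We use two known results for the hardness direction. The first is the main hardness theorem of Lanzinger~\cite{Lanzinger}. The second is established in the proof of Theorem~1 of Chen, Gottlob, Lanzinger and Pichler~\cite{CGLP}, where the left-hand structure produced by the reduction depends only on the input hypergraph.

\begin{proposition}\label{prop:hard}
Let $\mathcal A$ be recursively enumerable, and let $\mathcal H$ be the class of hypergraphs of its cores. Consider the homomorphism problem for left-hand structures with hypergraph in $\mathcal H$, parameterised by the size of that hypergraph.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\mathcal H$ has unbounded submodular width, this problem is $\mathrm W[1]$-hard.
\item This problem has an FPT reduction to $p\text{-}\Hom(\mathcal A)$.
\end{enumerate}
\end{proposition}

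\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Clearly (i) implies (ii). Proposition~\ref{prop:hard} shows that (ii) implies (iii), and $\adw\le\subw$ shows that (iii) implies (iv). Finally, (iv) implies (i) by Theorem~\ref{thm:main} with $w=O(\log N)$.
\end{proof}

\begin{corollary}
Fix $k$ and $c$, and suppose that the core of $\A$ has $\adw\le k$ and $\miw_c\le w$.
\begin{enumerate}[label=(\alph*),nosep]
\item For every fixed $\eta>0$, one can decide $\A\to\B$ in time $2^{\eta w}N^{O(1)}$.
\item The core of $\A$ can be computed in time $N^{O(\log\lambda)}$.
\item If $\B$ is given by truth tables, one can decide $\A\to\B$ in polynomial time, whatever the value of $w$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows since $\log(2+z)\le\eta' z+O_{\eta'}(1)$ for every $\eta'>0$. For (b), delete an element $v$ whenever $\A\to\A-v$. This preserves the core up to isomorphism, so Theorem~\ref{thm:main} applies to every test, and the process ends at a core. For (c), we may assume that $\B$ has at least two elements. A truth table of arity $r$ then has size at least $2^r$, so we can apply (a) with $c=1$ and $w$ equal to the maximum arity.
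\end{proof}

\section{The Template Lemma}\label{sec:template}

We first describe a single vertex set by a predictor and its corrections. We then assemble such descriptions into templates, and finally show that every layout has a cut with a short description. In this section, implied constants depend only on $c$ and $K$, and are computable. Put
\begin{gather*}
M=4(c+1),\qquad \kappa=2M+1,\qquad G=2M(K+1),\qquad D=8(4\kappa+1)G,\\
\alpha=D^{1-c},\qquad \delta=2^{-1-(D+1)/\alpha},\qquad \beta=\alpha\delta/4,\qquad \Lambda=D(1+1/\beta).
\end{gather*}
Fix a linear order on $V$. Let $F$ be the set of intersections of $c$ edges of $H$, not necessarily distinct. Thus $1\le|F|\le m^c$.

\subsection{Describing a Set by Corrections}

The following procedure uses multiplicative updates in the manner of Littlestone's Winnow algorithm~\cite{Littlestone}. Recording only the steps that make substantial progress is also the idea behind the container method~\cite{KW}.

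A \emph{scan} starts with a set $Z\subseteq V$ of vertices to be skipped and a positive probability distribution $\pi$ on $F$. It moves a pointer through $V\setminus Z$, starting before the first vertex. A vertex is \emph{ahead} if it belongs to $V\setminus Z$ and comes after the pointer. Write $\pi(v)=\sum_{e\ni v}\pi(e)$. A vertex is \emph{proposed} if it is ahead and $\pi(v)\ge\delta$.

For $v$ ahead, let $r(S,v)$ count the vertices of $S$ that are ahead and no later than $v$. Define
\[
q(v\mid e)=\sum_{f\in F:\,v\in e\cap f}\frac{\pi(f)}{2\,r(e\cap f,v)^2},
\qquad
q(v)=\sum_{e\in F}\pi(e)\,q(v\mid e).
\]
In words, $q$ draws two sets from $\pi$ and favours the next few vertices of their intersection. Since $\sum_{r\ge1}1/(2r^2)<1$, we have $\sum_vq(v)\le1$.

The scan follows a \emph{script}, a sequence of instructions of the following four kinds. Each instruction has a probability, evaluated in the current state.
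\begin{description}[nosep]
\item[Stop] ends the scan. Its probability is $1/4$.
\item[Finish] outputs all proposed vertices and ends the scan. Its probability is $1/4$.
\item[Reject $v$] applies when $v$ is the $r$-th proposed vertex, and has probability $1/(8r^2)$. It outputs the proposed vertices before $v$, moves the pointer to $v$, halves $\pi(e)$ for all $e\ni v$, and renormalises $\pi$.
\item[Insert $v$] applies when $v$ is ahead and $q(v)>0$, and has probability $q(v)/4$. It outputs $v$ and the proposed vertices before it, moves the pointer to $v$, and multiplies each $\pi(e)$ by
\begin{equation}\label{eq:update}
\frac12+\frac{\mathbf 1[v\in e]}{4\pi(v)}+\frac{q(v\mid e)}{4q(v)},
\end{equation}
where all quantities refer to the state before the instruction.
\end{description}
Both updates produce positive probability distributions. In every state, the probabilities of the available instructions sum to at most $1$. The \emph{length} of an instruction is the negative logarithm of its probability, and the length of a script is the sum of these lengths.

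\begin{lemma}\label{lem:scan}
Let $\xi$ be a measure of total mass at most $D$ on a space of samples $\omega$, each carrying sets $Q_\omega\subseteq e_\omega\in F$. Write $\xi(v)=\xi\{\omega:v\in e_\omega\}$. Suppose that
\begin{equation}\label{eq:filter}
\xi\{\omega:(e_\omega\cap f)\setminus Z\not\subseteq Q_\omega\}\le\alpha/4
\qquad\text{for every }f\in F .
\end{equation}
Then, for every initial distribution $\pi$, there is a script whose output $Y$ satisfies
\[
\{v\notin Z:\xi(v)\ge\alpha\}\subseteq Y\subseteq\{v\notin Z:\xi(v)\ge\beta\}
\]
and whose length is
\[
O\Bigl(1+\Delta\log\lambda+\frac{|Y|+\int|Q_\omega|\,d\xi}{\lambda}\Bigr).
\]
Here $\Delta=\int\log\bigl(\pi'(e_\omega)/\pi(e_\omega)\bigr)\,d\xi\ge0$, where $\pi'$ is the final distribution.
\end{lemma}

\begin{proof}
If $\xi$ has total mass less than $\alpha$, use Stop. Otherwise, repeatedly take the first vertex $v$ ahead that is either proposed with $\xi(v)<\beta$, or not proposed with $\xi(v)\ge\alpha$. Reject it in the first case and insert it in the second. Insertion is possible because $v$ lies in a member of $F$ and $\pi$ is positive. When no such vertex remains, use Finish. The output satisfies both inclusions.

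Define the \emph{gain} $\Delta'$ of an instruction as the increase it causes in $\int\log\pi(e_\omega)\,d\xi$. The gains sum to $\Delta$. We bound the length of each correction using its gain and the inequality
\begin{equation}\label{eq:log}
\log r\le\log\lambda+2(r-1)/\lambda\qquad(r\ge1).
\end{equation}

Consider a rejection of the $r$-th proposed vertex $v$. Renormalisation adds $-\log(1-\pi(v)/2)\ge\delta/2$ to every $\log\pi(e)$. Hence
\[
\Delta'\ge\alpha\delta/2-\xi(v)\ge\beta .
\]
By \eqref{eq:log}, the length $3+2\log r$ is $O(\Delta'\log\lambda+(r-1)/\lambda)$. The instruction outputs $r-1$ vertices, so the terms $r-1$ sum to at most $|Y|$.

Now consider an insertion of $v$. The factor \eqref{eq:update} is always at least $1/2$, and is at least $1/(4\delta)$ when $v\in e$. Therefore
\[
\Delta'\ge-D+\alpha\log\frac1{2\delta}=1 .
\]
We need a second bound, in terms of $q(v)$. Call $f$ \emph{bad} for $\omega$ if $(e_\omega\cap f)\setminus Z\not\subseteq Q_\omega$. Average \eqref{eq:filter} over $f$ drawn from $\pi$ conditioned on $v\in f$. By Markov's inequality, the samples whose bad sets $f\ni v$ have total $\pi$-mass greater than $\pi(v)/2$ have measure at most $\alpha/2$. Let $\Gamma$ consist of the other samples with $v\in e_\omega$. Then $\xi(\Gamma)\ge\alpha/2$.

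Put $r_\omega=r(Q_\omega,v)$. For $\omega\in\Gamma$, every set $f\ni v$ that is not bad has $1\le r(e_\omega\cap f,v)\le r_\omega$. Thus $q(v\mid e_\omega)\ge\pi(v)/(4r_\omega^2)$. By the inequality of arithmetic and geometric means, the factor \eqref{eq:update} for $e_\omega$ is at least
\[
\frac12\sqrt{\frac{q(v\mid e_\omega)}{\pi(v)\,q(v)}}\ge\frac1{4r_\omega\sqrt{q(v)}} .
\]
Using the lower bound $1/2$ outside $\Gamma$, we obtain
\[
\Delta'\ge\frac\alpha4\log\frac1{q(v)}-2D-\int_\Gamma\log r_\omega\,d\xi .
\]
By \eqref{eq:log} and $\Delta'\ge1$, the length $2+\log(1/q(v))$ is $O(\Delta'\log\lambda+\lambda^{-1}\int r_\omega\,d\xi)$. The pointer only moves forward, so for each $\omega$ the values $r_\omega$ over all insertions sum to at most $|Q_\omega|$. Adding the lengths proves the lemma.
\end{proof}

\subsection{Constructing the Templates}

The \emph{cells of level $i$} are the $2^i$ intervals $[j2^{-i},(j+1)2^{-i})$ in $[0,1]$, with the point $1$ added to the last. They form a binary tree with root $[0,1]$. The length of a cell $J$ is $|J|$. The \emph{offset} between two cells of the same level is the absolute difference of their indices $j$. Put $t=\lceil\log m\rceil$.

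A set of cells of level at most $t$ is \emph{closed} if, with each non-root cell $J$, it contains all cells at offset at most $\kappa$ from the parent of $J$. For $\theta\in[0,1)$, let $\cJ_\theta$ consist, at each level up to $t$, of the cells at offset at most $2\kappa$ from the cell containing $\theta$. This set is closed, because cells at offset at most $2\kappa$ have parents at offset at most $\kappa$. For every cell $J$,
\begin{equation}\label{eq:near}
\{\theta:J\in\cJ_\theta\}\text{ has Lebesgue measure at most }(4\kappa+1)|J| .
\end{equation}

\begin{definition}[Plans]
A \emph{plan} on a closed set assigns to each cell $J$ a set $E_J\subseteq E$ and a script. It is executed level by level. At the root, $Z_J$ is empty and $\pi_J$ is uniform on $F$. At any other cell, $\pi_J$ is the final distribution of the scan at its parent, and
\[
Z_J=\bigcup_{I}(Z_I\cup X_I),
\]
where $I$ ranges over the cells at offset at most $\kappa$ from the parent. Run the script of $J$ from $(Z_J,\pi_J)$, let $Y_J$ be its output, and put
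\[
X_J=\Bigl(Y_J\cup\bigcup E_J\Bigr)\setminus Z_J .
\]
The word $u_J$ is the word of the parent, or the empty word at the root, followed by $X_J$ in increasing order. The \emph{template of the plan} consists of all nonempty prefixes of the words $u_J$.
\end{definition}

Restricting a plan to a closed subset does not change its execution there. The sets $Z_J$ increase along each branch. More generally, for a cell $J$ of the plan,
\begin{equation}\label{eq:inherit}
Z_I\cup X_I\subseteq Z_J\quad\text{if $I$ is at offset at most $\kappa$ from a proper ancestor of $J$,}
\end{equation}
and every such $I$ belongs to the plan. In particular, no vertex is repeated in $u_J$.

Let $L$ be an integer of order $\log N\log\lambda$, with a sufficiently large constant determined below. Define $\cT$ to be the family of templates of all plans on the sets $\cJ_\theta$ for which $\sum_J|E_J|\le D$ and the scripts have total length at most $L$.

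\begin{lemma}\label{lem:enumerate}
The family $\cT$ can be computed in time $N^{O(\log\lambda)}$.
\end{lemma}

\begin{proof}
There are at most $2^t\le2m$ sets $\cJ_\theta$, each with $O(t+1)$ cells, and polynomially many choices for the sets $E_J$. Fix these choices and process the cells level by level. For each $j$, the probabilities of all possible sequences of $j$ instructions sum to at most $1$. Hence at most $2^L$ of them have length at most $L$. Each instruction has length at least $2$, so $j\le L/2$. We can thus enumerate the sequences by extending them one instruction at a time and discarding those of probability less than $2^{-L}$.

Exact rational arithmetic suffices. If $\pi$ has a common denominator $b$, then after an update it has one of at most $8b^4(|V|!)^2$. After at most $L/2$ updates, all numbers have $2^{O(L)}N^{O(1)}$ bits.
\end{proof}

\subsection{Describing a Cut}

Assume that $\miw_c(H_0)\le w$, and fix a layout $(x,p)$ of weight at most $K$. Add $1/m$ to every $x_e$. The result is a layout of weight at most $K+1$ whose cuts contain the original ones. We construct one plan and then restrict it to a suitable set $\cJ_\theta$.

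\smallskip\noindent\textbf{Cells for Vertices and Edges.\quad}
Each $v\in U$ receives a \emph{home cell} $J_v$. If $x(v)>1/2$, this is the root. Otherwise, let $h$ be the power of two with $x(v)\le h<2x(v)$. The values $p(e)$ for $e\ni v$ lie in an interval of length $x(v)$, which meets at most two cells of length $h$. Let $J_v$ be one of them that receives at least half of the weight $x(v)$. In both cases $J_v$ has level at most $t$, and
\begin{equation}\label{eq:home}
|J_v|\ge\min\{1,x(v)\},\qquad \sum_{e\ni v,\ p(e)\in J_v}x_e\ge|J_v|/4 .
\end{equation}
If $J_v$ is not the root, then $x(v)\le|J_v|\le1/2$.

For $e\in E_0$, let $J_e$ be the smallest cell that contains $p(e)$ and has length at least $\min\{1,Mx_e\}$. It has level at most $t$, and $|J_e|\le2Mx_e$. Let $n(\tau)$ count the edges $e$ with $\tau\in J_e$. Then
\[
\int_0^1n(\tau)\,d\tau=\sum_e|J_e|\le G .
\]

A cell $J$ of any level is \emph{dense} if $\int_Jn>D|J|$. Call $\theta$ \emph{good} if $\cJ_\theta$ contains no dense cell. The maximal dense cells are disjoint and have total length at most $G/D$. Since $\cJ_\theta$ contains the ancestors of its members, \eqref{eq:near} shows that the values of $\theta$ that are not good have measure at most $1/8$. A cell is \emph{live} if it belongs to $\cJ_\theta$ for some good $\theta$. The live cells form a closed set, and none is dense.

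\smallskip\noindent\textbf{Samples.\quad}
A sample is a pair $\omega=(\tau,\mathcal E)$, where $\mathcal E$ is a set of $c$ distinct edges $e\in E_0$ with $\tau\in J_e$. Put $e_\omega=\bigcap\mathcal E$. Then $e_\omega\in F$, $e_\omega\subseteq U$ and $|e_\omega|\le w$. Define $\xi$ by taking Lebesgue measure in $\tau$ and giving each available $\mathcal E$ the weight $n(\tau)/\binom{n(\tau)}c$. Its total mass is at most $G$. Let $\xi_J$ be its restriction to $\tau\in J$, divided by $|J|$. If $J$ is not dense, then $\xi_J$ has total mass at most $D$.

For every sample $\omega=(\tau,\mathcal E)$, every $v\in e_\omega$ and every $e\in E_0$ containing $v$,
\begin{equation}\label{eq:distance}
|\tau-p(e)|\le\kappa\,x(v).
\end{equation}
Indeed, any $e'\in\mathcal E$ has $|\tau-p(e')|\le2Mx_{e'}\le2Mx(v)$ and $|p(e')-p(e)|\le x(v)$.

Let $\varepsilon$ be the largest power of two not exceeding $\alpha/(12D)$. A sample with $\tau\in J$ is \emph{terminal at $J$} if the cell of length $\varepsilon|J|$ containing $\tau$ is dense. Define
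\[
Q^J_\omega=
\begin{cases}
e_\omega&\text{if $\omega$ is terminal at $J$},\\
\{v\in e_\omega:\varepsilon|J|/\kappa<|J_v|\le|J|\}&\text{otherwise}.
\end{cases}
\]
If $\omega$ is terminal at a live cell $J$, then the maximal dense cell containing $\tau$ lies between $1$ and $\log(1/\varepsilon)$ levels below $J$. So $\omega$ is terminal at only $O(1)$ live cells. In the second case, each vertex qualifies at only $O(1)$ levels. Consequently, for every sample,
\begin{equation}\label{eq:Q}
\sum_{J\ni\tau\text{ live}}|Q^J_\omega|=O(w).
\end{equation}

\smallskip\noindent\textbf{The Plan.\quad}
For each live cell $J$, put $E_J=\{e\in E_0:J_e=J\}$, and take the script given by Lemma~\ref{lem:scan} for $Z_J$, $\pi_J$, $\xi_J$ and the sets $Q^J_\omega$. The next claim shows that this is possible.

\begin{claim}\label{clm:plan}
At every live cell $J$, hypothesis \eqref{eq:filter} holds, and every vertex with home cell $J$ belongs to $Z_J\cup X_J$.
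\end{claim}

\begin{proof}
We use induction on the level of $J$. To verify \eqref{eq:filter}, fix $f\in F$. It is contained in an edge of $H$, so (R1) gives $\hat f\in E_0$ with $f\cap U\subseteq\hat f$. Terminal samples cannot violate the required inclusion. The non-terminal samples with $|\tau-p(\hat f)|\le\varepsilon|J|$ lie in at most three cells of length $\varepsilon|J|$ that are not dense. Their $\xi_J$-measure is at most $3D\varepsilon\le\alpha/4$.

Take any other non-terminal sample with $\tau\in J$, and let $v\in(e_\omega\cap f)\setminus Z_J$. Then $v\in\hat f$, so \eqref{eq:distance} gives $x(v)>\varepsilon|J|/\kappa$. By \eqref{eq:home}, also $|J_v|>\varepsilon|J|/\kappa$. Suppose that $|J_v|>|J|$. Then $J_v$ is at offset at most $\kappa$ from a proper ancestor of $J$. This is clear if $J_v$ is the root. Otherwise, $J_v$ contains $p(e)$ for some $e\ni v$, and $|\tau-p(e)|\le\kappa|J_v|$ by \eqref{eq:distance}. Thus $J_v$ is live, and the induction hypothesis and \eqref{eq:inherit} give $v\in Z_J$, a contradiction. Hence $v\in Q^J_\omega$, which proves \eqref{eq:filter}.

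Now let $J_v=J$, and consider the edges $e\ni v$ with $p(e)\in J$. If one has $J_e\supseteq J$, then $e$ is listed at $J$ or at an ancestor, so $v\in Z_J\cup X_J$. Otherwise, each has $J_e\subsetneq J$ and $|J_e|\ge Mx_e$. Let $a(\tau)$ count the edges $e\ni v$ with $\tau\in J_e$, and put $b=\max\{a-c,0\}$. By \eqref{eq:home},
\[
\int_Jb\ \ge\ \int_Ja-c|J|\ \ge\ M|J|/4-c|J|=|J| .
\]
We have $\binom ac/\binom nc\ge(b/n)^c$ whenever $n\ge c$. H\"older's inequality therefore gives
\[
|J|\,\xi_J(v)\ \ge\ \int_{J\cap\{b>0\}}\frac{b^c}{n^{c-1}}\ \ge\ \frac{(\int_Jb)^c}{(\int_Jn)^{c-1}}\ \ge\ \alpha|J| .
\]
By Lemma~\ref{lem:scan}, $v\in Z_J\cup Y_J\subseteq Z_J\cup X_J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:template}]
The running time is given by Lemma~\ref{lem:enumerate}. Fix a layout and a tariff $\gamma$, and construct the plan above. For good $\theta$, let $T_\theta$ be the template of its restriction to $\cJ_\theta$.

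First, $\cut(\theta)\subseteq V(T_\theta)$. Let $v\in\cut(\theta)$. If $J_v$ is not the root, then $x(v)<1$, so $\theta$ lies between two values $p(e)$ with $e\ni v$. It is then within distance $x(v)\le|J_v|$ of a point of $J_v$. In either case $J_v\in\cJ_\theta$, and Claim~\ref{clm:plan} gives $v\in Z_{J_v}\cup X_{J_v}\subseteq V(T_\theta)$.

Next we bound the script lengths. All sums over cells below are over live cells. Let $\ell_J$ and $\Delta_J$ be the length and total gain of the script at $J$. The live cells containing a point $\tau$ form a path from the root, and each scan on this path starts with the final distribution of the previous one. The gains therefore telescope for each sample, giving
\[
\sum_J|J|\Delta_J\le G\log|F|=O(\log N).
\]
The sets $Y_J$ along such a path are disjoint, and every $v\in Y_J$ has $\xi_J(v)\ge\beta$. Hence
\[
\beta\sum_J|J||Y_J|\le\int\sum_{J\ni\tau}|Y_J\cap e_\omega|\,d\xi\le Gw .
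\]
Also $\sum_J|J|\le t+1$. Combining these bounds with \eqref{eq:Q} and Lemma~\ref{lem:scan}, we get
\[
\sum_J|J|\ell_J=O(\log N\log\lambda+w/\lambda)=O(\log N\log\lambda).
\]
We choose $L$ to be at least $8(4\kappa+1)$ times this upper bound.

We bound the tariff in the same way. For $v\in X_J$, let $\gamma_J(v)$ be the value of $\gamma$ on the prefix of $u_J$ ending in $v$, and extend $\gamma_J$ additively to sets. Each $e_\omega$ lies in an edge of $H$. The tariff inequality, applied to the word of the last live cell containing $\tau$, gives
\[
\beta\sum_J|J|\gamma_J(Y_J)\le\int\sum_{J\ni\tau}\gamma_J(Y_J\cap e_\omega)\,d\xi\le G .
\]
The same inequality gives $\gamma_J(X_J\setminus Y_J)\le|E_J|$, and $\sum_J|J||E_J|\le G$. Thus
\[
\sum_J|J|\gamma_J(X_J)\le G(1+1/\beta).
\]

By \eqref{eq:near}, the integrals over good $\theta$ of
\[
\sum_{J\in\cJ_\theta}|E_J|,\qquad\sum_{J\in\cJ_\theta}\ell_J,\qquad\sum_{J\in\cJ_\theta}\gamma_J(X_J)
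\]
are at most $D/8$, $L/8$ and $\Lambda/8$, respectively. The good values have measure at least $7/8$. By Markov's inequality, for some good $\theta$ the three sums are less than $D$, $L$ and $\Lambda$. The first two bounds show that $T_\theta\in\cT$, and the third shows that $\gamma(T_\theta)<\Lambda$.
\end{proof}

\section{The Extension Lemma}\label{sec:extension}

We extend a partial homomorphism by splitting the unassigned region with a cut and continuing in each component. As in the separator recursions of~\cite{RS,GM}, the boundary of the region must stay under control. The difficulty is that later cuts may scatter an earlier cut over many components, so that fragments of many cuts could accumulate on one boundary. To prevent this, we attach boundary vertices to connected sets outside the region, called connectors. The connectors do not touch each other, so a layout of bounded weight can split only boundedly many of them.

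Everything in this section takes place in $H_0$.

\subsection{Balanced Layouts}

Fix a weighting $x$. A vertex is \emph{light} if $x(v)<1$, and \emph{heavy} otherwise. A real function $\varphi$ on $E_0$ is \emph{$x$-smooth} if $|\varphi(e)-\varphi(f)|\le x(v)$ for every light $v\in e\cap f$. A connected set is \emph{loaded} if the edges meeting it have total weight at least $1/2$. Among pairwise non-touching sets, at most $2|x|$ are loaded.

\begin{lemma}\label{lem:loaded}
If a connected set $W$ is not loaded, then every $x$-smooth function differs by less than $1$ on any two edges that meet $W$.
\end{lemma}

\begin{proof}
All vertices of $W$ are light. For edges $e,f$ meeting $W$, take a shortest path $v_1,\dots,v_j$ in $W$ from $e\cap W$ to $f\cap W$. Every edge contains at most two of its vertices, so $|\varphi(e)-\varphi(f)|\le\sum_ix(v_i)<1$.
\end{proof}

The first step of the next proof is Lanzinger's minimax argument~\cite{Lanzinger} for the fractional balanced separators of~\cite{KLSSX}. The second is a volume argument of the kind used in region growing~\cite{LR}.

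\begin{lemma}\label{lem:balanced}
Suppose that $\adw(H_0)\le k$, and put $K_0=53k$. Let $e^*\in E_0$, and let $\nu$ be a nonzero weighting with $\nu_e\le|\nu|/2$ for all $e$. There are a weighting $x$ with $|x|\le K_0$ and $x_{e^*}\ge1$, and an $x$-smooth function $\varphi\colon E_0\to[0,9]$, such that $\varphi^{-1}(0)$ and $\varphi^{-1}(9)$ each have $\nu$-mass at least $|\nu|/(3K_0)$.
\end{lemma}

\begin{proof}
Normalise $|\nu|=1$. Call $S\subseteq U$ \emph{balanced} if each component of $U\setminus S$ meets edges of total mass at most $1/2$. Every tree decomposition has a balanced bag: assign each edge to a bag containing it, and take a weighted centroid of the tree. Thus every fractional independent set $\mu$ admits a balanced set of $\mu$-weight at most $k$. By the minimax theorem, there is a random balanced set $S$ with $\mathbb E\,\mu(S)\le k$ for all $\mu$. Linear programming duality gives a weighting $x^0$ with $|x^0|\le k$ and $x^0(v)\ge\Pr[v\in S]$ for all $v$. Put $x=52x^0+\mathbf 1_{e^*}$.

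A \emph{walk} is a sequence $e_0,v_1,e_1,\dots,v_j,e_j$ with $v_i\in e_{i-1}\cap e_i$, and its length is $\sum_ix(v_i)$. Let $d$ be the resulting distance between edges, possibly infinite. Fix $e$ and a balanced set $S$. The edges reachable from $e$ by walks avoiding $S$ have mass at most $1/2$. Indeed, if $e\subseteq S$, only $e$ is reachable. Otherwise, all reachable edges meet the component containing $e\setminus S$. If $d(e,f)\le13$, then $f$ is reachable with probability at least $3/4$ for our random $S$. Hence
\begin{equation}\label{eq:ball}
\nu\{f:d(e,f)\le13\}\le2/3\qquad\text{for every }e .
\end{equation}

Partition the edges into classes according to reachability by walks with only light vertices. If every class has mass at most $2/3$, some union of classes has mass between $1/3$ and $2/3$. Put $\varphi=0$ on this union and $\varphi=9$ elsewhere.

Otherwise, one class has mass greater than $2/3$. Choose in it a maximal set of edges, called centres, with pairwise distances greater than $4$. By \eqref{eq:ball}, from each centre $e$ there is a walk with light vertices to an edge at distance greater than $13$. Stop it at the first edge $e_j$ with $d(e,e_j)\ge1$, and let $W_e=\{v_1,\dots,v_j\}$. This set is loaded, by Lemma~\ref{lem:loaded} applied to $\min\{1,d(e,\cdot)\}$. Every edge meeting it is at distance less than $2$ from $e$. The sets $W_e$ are therefore pairwise non-touching, and there are at most $2K_0$ centres.

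By maximality, some centre $e$ has mass at least $1/(3K_0)$ within distance $4$. Define $\varphi$ by truncating $d(e,\cdot)-4$ to $[0,9]$. This function is $x$-smooth, and $\varphi^{-1}(9)$ has mass at least $1/3$ by \eqref{eq:ball}.
\end{proof}

\subsection{Extending Partial Homomorphisms}

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
A \emph{frame} consists of a nonempty connected set $R\subseteq U$, a member $P\in\cS$, a weighting $y$ with values in $[0,1]$, and a family $\cW$ of nonempty connected sets, the connectors. Each $W\in\cW$ has a designated map $a_W\in P$. We require the following.
\begin{enumerate}[label=(F\arabic*),nosep]
\item The set $R$ and the members of $\cW$ are pairwise non-touching.
\item Each $u\in N(R)$ is in the domain of $\bigcup P$. Moreover, either $y(u)\ge1$, or $u\in N(W)\cap\dom(a_W)$ for some $W\in\cW$.
\item $|y|+|\cW|\le9K_0^2$ and $|P|\le|\cW|+1$.
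\end{enumerate}
We prove by induction on $|R|$ that, for every frame, the restriction of $\bigcup P$ to $N(R)$ extends to a map on $R\cup N(R)$ satisfying all edges that meet $R$. Each component of $H_0$ forms a frame with $P=\cW=\emptyset$ and $y=0$, so the lemma then follows from (R2).

\smallskip\noindent\emph{Choosing a cut.}
For each $W\in\cW$, choose an edge $e_W$ meeting it. These edges are distinct by (F1). Put $\nu=y+\sum_W\mathbf 1_{e_W}$, so that $\nu_e\le2$ and $|\nu|\le9K_0^2$. Choose an edge $e^*$ meeting $R$. If $|\nu|\ge4$, obtain $x$ and $\varphi$ from Lemma~\ref{lem:balanced}. Otherwise, put $x=\mathbf 1_{e^*}$ and $\varphi=0$. In both cases
\begin{equation}\label{eq:drop}
\nu\{\varphi<9\}\le9K_0^2-3K_0\qquad\text{and}\qquad\nu\{\varphi>0\}\le9K_0^2-3K_0 .
\end{equation}
The terms light, heavy and loaded now refer to $x$.

Let $p$ be the truncation of $\varphi-4$ to $[0,1]$. Then $(x+y,p)$ is a layout: the required inequality follows from smoothness at light vertices and is automatic at heavy ones. Its weight is at most $K$, and $|P|<s$. Hence there are $a$ and $\theta$ such that $P^+=P\cup\{a\}\in\cS$ and $\cut(\theta)\subseteq\dom(a)$.

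\smallskip\noindent\emph{Trimming the cut.}
Let $X_0$ be the set of heavy vertices of $R$. It is nonempty by the choice of $e^*$. Let $S$ consist of the light vertices of $R$ that lie in edges $e,f$ with $p(e)\le\theta<p(f)$. Such edges have $\varphi(e)<5$ and $\varphi(f)>4$. By smoothness, every edge meeting $S$ has $3<\varphi<6$.

Let $L_0$ consist of the light vertices of $R$ lying in an edge with $\varphi\le2$, and let $L_1$ consist of those lying in an edge with $\varphi\ge7$. The sets $L_0$, $L_1$ and $S$ are pairwise disjoint. A path from $L_0$ to $L_1$ in $R\setminus X_0$ gives a walk from an edge with $p=0$ to an edge with $p=1$, so it meets $S$. Choose a minimal $S'\subseteq S$ meeting all such paths, and put $X=X_0\cup S'$. Then $\emptyset\ne X\subseteq\dom(a)$.

By minimality, each $u\in S'$ is adjacent to a component of $R\setminus X$ meeting $L_0$ and to one meeting $L_1$. Each of these components also meets an edge containing $u$, on which $3<\varphi<6$. Both are therefore loaded, by Lemma~\ref{lem:loaded}.

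\smallskip\noindent\emph{Frames for the components.}
Let $R'$ be a component of $R\setminus X$. It avoids $L_0$ or $L_1$. We treat the case in which it avoids $L_1$; the other follows by replacing $\varphi$ with $9-\varphi$ below. Every edge meeting $R'$ has $\varphi<7$. Thus every edge containing a light vertex of $N(R')$ has $\varphi<8$. If a connector $W\in\cW$ is adjacent to such a vertex and is not loaded, then Lemma~\ref{lem:loaded} gives $\varphi(e_W)<9$.

Put
\[
y'_e=\min\bigl\{1,\ x_e+y_e\mathbf 1[\varphi(e)<9]\bigr\}.
\]
Let $\cW'$ contain the old connectors $W$ that are loaded or have $\varphi(e_W)<9$, with their designated maps. Add all loaded components of $R\setminus X$ other than $R'$, each with designated map $a$. Let $P'$ consist of $a$ and the designated maps. Since $P'\subseteq P^+$, we have $P'\in\cS$. We check that these data form a frame for $R'$.

For (F1), distinct components of $R\setminus X$ do not touch each other. As subsets of $R$, they do not touch an old connector.

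For (F2), take $u\in N(R')\subseteq N(R)\cup X$. If $u$ is heavy, then $y'(u)\ge1$. The same holds if $u$ is light and $y(u)\ge1$, since all edges containing $u$ have $\varphi<8$. In both cases $(x+y)(u)\ge1$, so $u\in\dom(a)$. If $u\in S'$, then $u\in\dom(a)$, and $u$ is adjacent to a loaded component meeting $L_1$. That component differs from $R'$ and is a new connector. In the remaining case, $u$ is a light vertex in $N(W)\cap\dom(a_W)$ for an old connector $W$. We have seen that such a connector is retained.

For (F3), the weighting $x$ contributes at most $K_0$. By (F1), there are at most $2K_0$ loaded connectors, old and new together. The retained part of $y$ and the other connectors contribute at most $\nu\{\varphi<9\}$. Thus \eqref{eq:drop} gives $|y'|+|\cW'|\le9K_0^2$. Clearly $|P'|\le|\cW'|+1$.

\smallskip\noindent\emph{Combining the extensions.}
Use $\bigcup P^+$ on $N(R)\cup X$, and extend it to each component $R'$ by induction. An edge meeting some $R'$ lies in $R'\cup N(R')$ and is satisfied by that extension. Any other edge meeting $R$ lies in $N(R)\cup X$ and is satisfied because $\bigcup P^+$ is a partial homomorphism.
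\end{proof}

\section{Conclusion \& Future Work}\label{sec:conclusion}

For recursively enumerable classes whose cores have logarithmic multi-intersections, adaptive width marks the boundary between polynomial time and W[1]-hardness. On the tractable side, the core itself can be found in polynomial time. The algorithm does not compute a tree decomposition, and it applies even when the cores have unbounded fractional hypertree width.

This falls short of a classification of all classes of structures. When $w$ is polynomial in $N$, Theorem~\ref{thm:main} gives only $N^{O(\log N)}$.

\begin{question}
Is $\Hom(\mathcal A)$ solvable in polynomial time whenever the cores of $\mathcal A$ have bounded adaptive width?
\end{question}

The bound on intersections is used only in the Template Lemma, to pay for the distances between consecutive corrections. Any other class with polynomial-time computable templates would therefore be tractable by the same algorithm. This suggests an intermediate question.

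\begin{question}
Does Lemma~\ref{lem:template} hold with polynomial running time if the bound on $\miw_c$ is replaced by a bound on the VC-dimension of $H$?
\end{question}

Finally, our exponent is exponential in $k^{O(c)}$. It would be interesting to know whether it can be made linear in $k$ for each fixed $c$.

\appendix
\section{Proof of the Table Lemma}

We use the prediction rule for specialists of Freund, Schapire, Singer and Warmuth~\cite{FSSW}. Here the specialists are the members of the sets $R_e$, and each predicts only the values of the vertices in its edge.

\begin{proof}[Proof of Lemma~\ref{lem:table}]
Let $z\ge1$ be an integer bounding $|T|$ for all $T\in\cT$. Consider a word $v_1\cdots v_j$ and values $b_1,\dots,b_j$. For $0\le i\le j$, let $n_e^i$ count the members of $R_e$ that agree with the first $i$ assignments $v_l\mapsto b_l$ wherever both are defined. Starting from $\sigma_e^0=1$, define
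\[
\rho_i=\frac{\sum_{e\ni v_i}\sigma_e^{i-1}n_e^i}{\sum_{e\ni v_i}\sigma_e^{i-1}n_e^{i-1}},
\qquad
\mu_i=\frac{\lfloor2z/\rho_i\rfloor}{2z},
\qquad
\sigma_e^i=\begin{cases}\mu_i\sigma_e^{i-1}&v_i\in e,\\ \sigma_e^{i-1}&v_i\notin e.\end{cases}
\]
If the numerator of some $\rho_i$ is zero, discard the sequence of values. This never happens for values taken from a homomorphism. For fixed earlier values, the numbers $\rho_i$ sum to at most $1$ over the choices of $b_i$. Moreover,
\[
\mu_i\ge1\qquad\text{and}\qquad1-\frac1{2z}\le\mu_i\rho_i\le1 .
\]
The upper bound shows that $\sum_e\sigma_e^in_e^i$ does not increase with $i$, so it is at most $N^2$. The rounding ensures that all numbers have bit length polynomial in $N$ and $\log z$.

For a homomorphism $h$, take $b_i=h(v_i)$ and define
\[
\gamma_h(v_1\cdots v_j)=\frac{\log\mu_j}{2\log N}.
\]
Since $n_e^j\ge1$, we have $\prod_{i:v_i\in e}\mu_i=\sigma_e^j\le N^2$ for every edge $e$. Thus $\gamma_h$ is a tariff.

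A \emph{labelling} of a template $T$ assigns a value to the last vertex of each word in $T$, separately for each word. The labels of a word and its prefixes determine a number $\rho$ for that word as above. The \emph{mass} of the labelling is the product of these numbers. Build labellings one word at a time, with prefixes first, and discard a partial labelling as soon as its mass falls below $N^{-2\Lambda}/2$. At every stage the masses sum to at most $1$, so at most $2N^{2\Lambda}$ partial labellings remain. Let $\Tab(T)$ consist of the maps defined by the surviving labellings that give equal values to words with the same last vertex.

If $\gamma_h(T)<\Lambda$, the labelling induced by $h$ has mass at least
\[
\Bigl(1-\frac1{2z}\Bigr)^{|T|}N^{-2\gamma_h(T)}\ge\frac12N^{-2\Lambda}.
\]
Its partial labellings have at least this mass, so it survives. Hence $h|_{V(T)}\in\Tab(T)$.
\end{proof}

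\end{document}
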